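\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\limst}{\stackrel{\mathrm{st}}{\Longrightarrow}}
\newcommand{\tn}[1]{[\![#1]\!]}

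\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{AssF}{Assumption F}
\newtheorem*{AssS}{Assumption S}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{High-frequency analysis of parabolic stochastic PDEs with square-integrable test functions and critically regular volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study variation functionals of a stochastic heat equation with random volatility that is sampled at high frequency at finitely many sites. We prove a stable central limit theorem for every test function that is square-integrable under the nondegenerate centered Gaussian laws, provided that the volatility is positive at the sites. The function need not be continuous or even, and it may combine different sites. In space, one derivative of the volatility suffices. Counterexamples show that the regularity exponents in space and in time are optimal. As an application, we estimate the viscosity from two sites when the volatility is unknown and the noise has Riesz index below one.
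\end{abstract}

\section{Introduction}

The intensity of the noise acting on a spatially extended system is seldom observable. It has to be recovered from the small-scale fluctuations of the system, often from records taken very frequently at a few locations. A basic model for this situation is the parabolic stochastic PDE
\begin{equation}\label{SHE}
\partial_tY(t,x)=\frac\kappa2\Delta_x Y(t,x)-\lambda Y(t,x)+\si(t,x)\dot W(t,x),\qquad (t,x)\in\R\times\R^d.
\end{equation}
Here $\kappa,\lambda>0$, and the Gaussian noise $\dot W$ is white in time with a spatial covariance that is homogeneous of degree $-\al$. The \emph{volatility} $\si$ is a predictable random field, which may depend on the noise.

\subsection{Problem and related literature}

Suppose that $Y$ is recorded at distinct sites $x_1,\dots,x_N$ and at times $i\De_n$, where $\De_n\to0$. Let $\De^n_iY\in\R^N$ collect the increments over $[(i-1)\De_n,i\De_n]$. Inference on $\si$ rests on the variation functionals
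\begin{equation}\label{Vn}
V^n_f(t)=\De_n\sum_{i=L}^{[t/\De_n]}f\Big(\frac{\De^n_{i-L+1}Y}{\tau_n},\dots,\frac{\De^n_iY}{\tau_n}\Big),\qquad f\colon\R^{N\times L}\to\R^M,
\end{equation}
where $\tau_n^2$ is the variance of one increment when $\si\equiv1$. Chong \cite[Theorem~2.3]{C20} proved a stable central limit theorem for $V^n_f$ at rate $\sqrt{\De_n}$ under three hypotheses.
\begin{enumerate}
\item[(a)] The function $f$ is even and of class $C^4$, with derivatives of polynomial growth. Among the powers $|z|^p$, the cases $p=2$ and $p\ge4$ are covered.
\item[(b)] If the noise is colored and $\al\le1$, no coordinate of $f$ involves two sites.
\item[(c)] The field $\si$ is twice differentiable in space and has moments of an order that exceeds four and depends on $f$. In time, it is a H\"older process of order above $\frac12$ plus a continuous semimartingale of moving average form.
\end{enumerate}
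Remark~2.4 of \cite{C20} indicates, without proof, that differentiability of $f$ at the origin can be given up, and it motivates evenness by the bias known from semimartingales. Remark~D.2 of its supplement leaves open what happens if $\si$ is only Lipschitz in space, and expects the error not to be negligible.

Deterministic volatility is treated in \cite{BT,CH,HT}. For multiplicative noise, that is, $\si=b(Y)$, Chong \cite{C19} obtained the central limit theorem when $\al<1$, again under (a) and (b); see \cite{LHY} for recent first-order results. The proof in \cite{C19} exploits the special form of $\si$, which is rougher than the fields considered here, and that result neither contains ours nor follows from it. For a general predictable $\si$, we know of no improvement on \cite{C20}.

In neighboring models, too, random volatility usually comes with regularity conditions on $f$. The theory for semimartingales asks for a $C^1$ function outside a small exceptional set \cite{BGJPS,JP}, and that for moving averages in \cite{BCP} concerns multipowers. Weighted variations of fractional Brownian motion \cite{LT,NNT} are different in nature, as the random factor stands outside $f$. For stationary Gaussian sequences, on the other hand, the Breuer--Major theorem \cite{BM} needs no regularity beyond square-integrability. Our aim is to reach this condition for \eqref{SHE} with random $\si$, and to find out how regular $\si$ has to be.

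\subsection{Results and method}

Our main result, Theorem~\ref{CLT}, contains the central limit theorem of \cite{C20} and weakens each of its hypotheses.
\begin{itemize}
\item If $\si$ is positive at the sites, $f$ can be any Borel function that is square-integrable under all nondegenerate centered Gaussian laws. Without positivity, class $C^1$ suffices. Evenness is never needed, and dropping it creates no bias.
\item Sites can be combined for every $\al$. The centering then contains an explicit correction, which is negligible in all cases covered by \cite{C20}.
\item One spatial derivative of $\si$ at the sites suffices, and a condition on spherical means is all we use beyond a Lipschitz bound. Only second moments are required, and $\si$ may jump in time.
\end{itemize}
Theorem~\ref{sharp} shows that the exponents $1$ in space and $\frac12$ in time cannot be lowered, and that a bound with these exponents does not by itself give a centered limit. This confirms the expectation in \cite{C20} about Lipschitz fields. For space-time white noise, our spatial condition is necessary and sufficient among deterministic Lipschitz profiles that do not vanish at the site. Section~\ref{sec:multi} covers multipowers with all exponents above $-\frac12$. In Section~\ref{sec:est}, a discontinuous two-site functional yields an estimator of $\kappa$ when $\si$ is unknown and $\al<1$.

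If $f$ is merely measurable, a small error in its argument says nothing about its value. We therefore apply It\^o's formula to a Gaussian prediction of each summand, in which the volatility is averaged over a window that shrinks as a sampling time approaches. This is related to the freezing of coefficients used in \cite{FP} to prove absolute continuity. It leads to a maximal inequality in terms of $\|f\|_{L^2}+\sqrt{\De_n}\|f\|_\infty$. A second inequality shows that a set of Gaussian measure $o(\De_n)$ is missed by all observations with probability tending to one, which removes the supremum norm. The distant past is handled by a dyadic decomposition modeled on the stochastic sewing lemma \cite{Le}. From \cite{C20} we take the use of Jacod's stable limit theorem \cite{J97} and the idea that the symmetry of the heat kernel cancels the first-order spatial error.

Section~\ref{sec:overview} reduces the limit theorems to a sequence of lemmas, which are proved in the appendices. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $|\cdot|$ for Euclidean norms, and $\cN$ for a standard normal vector of the appropriate dimension.

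\section{Model and main results}

Let $(\Omega,\cF,(\cF_t)_{t\in\R},\P)$ satisfy the usual conditions. The spatial covariance $F$ of the noise is either the Riesz kernel $F(x)=c_\al|x|^{-\al}$, with $0<\al<d\wedge2$ and $c_\al=\pi^{d/2-\al}\Gamma(\frac\al2)/\Gamma(\frac{d-\al}2)$, or $F=\delta_0$ with $\al=d=1$. In the second case, which is space-time white noise, $F(x)=0$ for $x\ne0$. Let $\cH$ be the completion of $C_c^\infty(\R^d)$ under $(\phi,\psi)_\cH=\int\phi\,(F*\psi)\dd y$. We view $W$ as a cylindrical $(\cF_t)$-Brownian motion on $\cH$; see \cite{DQ}.

Throughout, $\si$ is predictable and $\sup_{t,x}\|\si(t,x)\|_2<\infty$. Let $p_t$ be the $N(0,\kappa t\,\mathrm{Id})$ density for $t>0$, let $p_t=0$ for $t\le0$, and put $G(t,x)=\ee^{-\lambda t}p_t(x)$. The mild solution of \eqref{SHE} is
\[
Y(t,x)=\int_{-\infty}^t\int_{\R^d}G(t-s,x-y)\si(s,y)\,W(\mathrm ds,\mathrm dy).
\]
The quantity $\tau_n^2$ is of exact order $\De_n^{1-\al/2}$; see \eqref{tau}.

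\subsection{Limit theorems for variation functionals}

Write $\si_j(t)=\si(t,x_j)$ and $\underline\si=(\si_1,\dots,\si_N)$. Let $\bar\si_j(t,\rho)$ be the mean of $\si(t,\cdot)$ over the sphere of radius $\rho$ around $x_j$.

\begin{AssF} One of the following holds.
\begin{enumerate}
\item[F1.] The function $f$ is Borel, and $\int|f(z)|^2\ee^{-\eps|z|^2}\dd z<\infty$ for all $\eps>0$. Moreover,
\begin{equation}\label{pos}
\operatorname*{ess\,inf}_{|t|\le T}\si_j(t)>0\quad\text{a.s., for all $j$ and $T$.}
\end{equation}
\item[F2.] The function $f$ is of class $C^1$, and $\sup_z|\nabla f(z)|\ee^{-\eps|z|^2}<\infty$ for all $\eps>0$.
\end{enumerate}
\end{AssF}

\begin{AssS} The following hold for all $j$ and $T>0$. Limits are in $\P\otimes\mathrm dt$-measure on $\Omega\times[0,T]$.
\begin{enumerate}
\item[S1.] Almost surely, $\si_j$ is essentially bounded on $[-T,T]$. For $|s|,|t|\le T$ and $y\in\R^d$,
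\[
\|\si(s,y)-\si(t,x_j)\|_2\le C_T\big(|t-s|^{1/2}+|y-x_j|\big).
\]
\item[S2.] There is a semimartingale $(H_j(t))_{t\geq0}$ such that
\[
h^{-1/2}\big\{(\si_j-H_j)(t+h)-(\si_j-H_j)(t)\big\}\to0\quad\text{as }h\downarrow0.
\]
\item[S3.] We have $\rho^{-1}\{\bar\si_j(t,\rho)-\si_j(t)\}\to0$ as $\rho\downarrow0$.
\end{enumerate}
\end{AssS}

For $v\in\R^N$ and $z\in\R^{N\times L}$, let $vz=(v^jz^{jl})_{j,l}$. For $r\in\Z$, put
\[
\Gamma_r=\tfrac12\big(|r+1|^{1-\al/2}-2|r|^{1-\al/2}+|r-1|^{1-\al/2}\big).
\]
Let $(\mathsf Z_r)_{r\in\Z}$ be the centered stationary Gaussian sequence in $\R^{N\times L}$ with $\Cov(\mathsf Z_0^{jl},\mathsf Z_r^{j'l'})=\Gamma_{r+l'-l}\one_{j=j'}$. Denote the covariance matrix of $\mathsf Z_0$ by $\Sigma$, and set
\begin{equation}\label{Sigman}
\Sigma_n^{jl,j'l'}=\Sigma^{jl,j'l'}+\frac{\De_n}{\tau_n^2}F(x_j-x_{j'})\one_{j\ne j',\,l=l'}.
\end{equation}
The matrix $\Sigma$ is positive definite and $\Sigma_n-\Sigma=O(\De_n^{\al/2})$. For large $n$, define
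\[
V_f(t)=\int_0^t\E[f(v\Sigma^{1/2}\cN)]\big|_{v=\underline\si(s)}\dd s,\qquad
\bar V^n_f(t)=\int_0^t\E[f(v\Sigma_n^{1/2}\cN)]\big|_{v=\underline\si(s)}\dd s,
\]
and
\[
U^n_f=\De_n^{-1/2}(V^n_f-\bar V^n_f),\qquad c_f(v)=\sum_{r\in\Z}\Cov\big(f(v\mathsf Z_0),f(v\mathsf Z_r)\big)\in\R^{M\times M}.
\]
The series converges absolutely for the relevant $v$; see \eqref{cf}. The process $V_f$ is the limit in the law of large numbers of \cite{C20}.

\begin{Theorem}[Rate of convergence]\label{rate}
Under Assumptions F and S1, the sequence $\sup_{t\le T}|U^n_f(t)|$ is bounded in probability for every $T$.
\end{Theorem}

We denote stable convergence in law for the local uniform topology by $\limst$.

\begin{Theorem}[Central limit theorem]\label{CLT}
Under Assumptions F and S,
\begin{equation}\label{clt}
U^n_f\limst\cZ_f=\int_0^\cdot c_f(\underline\si(s))^{1/2}\dd B(s),
\end{equation}
where $B$ is an $M$-dimensional Brownian motion, defined on an extension of the probability space and independent of $\cF$. One may replace $\bar V^n_f$ by $V_f$ if $F=\delta_0$, if $\al>1$, or if every coordinate of $f$ depends on a single row of its argument.
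\end{Theorem}

\begin{Remark}\label{rem}
(1) Assumption~B of \cite{C20} implies F2 and S. Indeed, Lemmas~A.1 and~A.2 of its supplement give the bound in S1, a continuous version of $\si_j$ by Kolmogorov's criterion, the decomposition in S2, and S3 by Taylor's formula. The last sentence of Theorem~\ref{CLT} then returns \cite[Theorem~2.3]{C20}.

(2) The integrability in F1 says exactly that the term with $r=0$ in $c_f(v)$ is finite for all $v\in(0,\infty)^N$. It is thus needed to write down the limit even for constant volatilities.

(3) Condition S3 holds if $y\mapsto\si(\cdot,y)\in L^2(\Omega\times[0,T])$ is differentiable at $x_j$. If this map is Lipschitz, S3 therefore holds for almost every choice of sites, by Rademacher's theorem for Hilbert-valued maps. In time, S1 and S2 admit It\^o semimartingales with bounded drift, bounded diffusion coefficient and a jump compensator with bounded second moment.

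(4) The correction in \eqref{Sigman} cannot be omitted for Riesz noise with $\al\le1$. For $f(z)=z^{11}z^{21}$, the difference $\bar V^n_f(t)-V_f(t)$ equals $\De_n\tau_n^{-2}F(x_1-x_2)\int_0^t\si_1\si_2\dd s$, which has order $\De_n^{\al/2}$.
\end{Remark}

The next result shows that the exponents in S1 are optimal and that none of S2, S3 and \eqref{pos} can be deleted.

\begin{Theorem}[Sharpness]\label{sharp}
Let $N=L=M=1$ and $x_1=0$.
\begin{enumerate}
\item Let $f(z)=z^2$ and $\theta\in(0,1]$. For every admissible $F$, there are a deterministic $\theta$-H\"older function $\si=\si(x)$ with values in $[\frac12,2]$ and a sequence $\De_n\to0$ such that
\[
\Var V^n_f(1)=O(\De_n),\qquad\liminf_{n\to\infty}\De_n^{-\theta/2}\,|\E V^n_f(1)-V_f(1)|>0.
\]
The same holds for some $\frac\theta2$-H\"older function $\si=\si(t)$. In both cases, $U^n_f(1)$ is not tight if $\theta<1$, and \eqref{clt} fails if $\theta=1$.
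\item Let $f(z)=z^2$ and $F=\delta_0$. Let $\si=\si(x)$ be deterministic, bounded and Lipschitz, with $\si(0)\ne0$. Then \eqref{clt} holds for every sequence $\De_n\to0$ if and only if S3 holds.
\item For $f(z)=|z|$ and $\si(t,x)=\sin x^{(1)}$, where $x^{(1)}$ is the first coordinate of $x$, \eqref{clt} fails. Hence $C^1$ cannot be replaced by Lipschitz continuity in F2.
\end{enumerate}
\end{Theorem}

\subsection{Multipower and logarithmic variations}\label{sec:multi}

The functions below are set to zero wherever their formula is undefined.

\begin{Corollary}\label{multi}
Grant Assumption S, and let $M=N$.
\begin{enumerate}
\item Let $f_j(z)=\prod_{l=1}^L|z^{jl}|^{w_l}$ and $w=\sum_lw_l$. Suppose that all $w_l$ lie in $\{0\}\cup(1,\infty)$, or that all $w_l>-\frac12$ and \eqref{pos} holds. Then
\[
\De_n^{-1/2}\Big(V^n_{f_j}-\E[f_j(\mathsf Z_0)]\int_0^\cdot|\si_j(s)|^w\dd s\Big)_{j\le N}\limst\Big(\sqrt{c_{f_j}(1,\dots,1)}\int_0^\cdot|\si_j(s)|^w\dd B^j(s)\Big)_{j\le N}.
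\]
\item Let $f_j(z)=\log|z^{j1}|-\E\log|\mathsf Z_0^{j1}|$ and assume \eqref{pos}. Then
\[
\De_n^{-1/2}\Big(V^n_{f_j}-\int_0^\cdot\log\si_j(s)\dd s\Big)_{j\le N}\limst\sqrt{c_{f_1}(1,\dots,1)}\,B.
\]
\end{enumerate}
\end{Corollary}

The first part includes bipower variation. The limit in the second part does not depend on $\si$.

\subsection{Estimation of the viscosity}\label{sec:est}

Section~2.3 of \cite{C20} argues that finitely many sites cannot separate $\kappa$ from $\si$, because increments at different sites decorrelate. For $\al<1$, however, the correlation decays slowly enough to be measured.

\begin{Theorem}\label{kappa}
Let $F$ be the Riesz kernel with $\al<1$, let $N=2$, and grant Assumption S and \eqref{pos}. For $T>0$, put
\[
A=\frac{2^{\al/2}(1-\frac\al2)\Gamma(\frac d2)}{\Gamma(\frac{d-\al}2)|x_1-x_2|^\al},\qquad
\widehat\vartheta_n=\frac1{A\De_n^{\al/2}}\sin\Bigg(\frac{\pi\De_n}{2T}\sum_{i=1}^{[T/\De_n]}\sgn\big((\De^n_iY)^1(\De^n_iY)^2\big)\Bigg),
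\]
where the superscripts refer to the two sites. Then, stably in law,
\[
\De_n^{-(1-\al)/2}\big(\widehat\vartheta_n-\kappa^{\al/2}\big)\to N\Big(0,\frac1{A^2T}\sum_{r\in\Z}\arcsin^2\Gamma_r\Big).
\]
\end{Theorem}

Neither the estimator nor its limit law involves $\si$ or $\lambda$. If $\al$ is known, inserting $\widehat\vartheta_n$ into \eqref{tau} and normalizing the quadratic variation accordingly also gives a consistent estimator of $\int_0^T\si_j^2\dd s$.

\section{Overview of the proofs}\label{sec:overview}

We fix $T$, take $n$ large, and mostly drop the index $n$. Indices $i$ range over $L\le i\le T/\De$. Error estimates are proved coordinatewise, so we take $M=1$ except in Lemma~\ref{mart}. Constants hidden in $\lec$ never depend on $n$ or $i$. They do not depend on $f$ or on a lag when the dependence on these is displayed.

\subsection{Overview of the proof of Theorem~\ref{rate}}

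\subsubsection*{Step 1: Localization and rescaling}

\begin{Lemma}\label{local}
It suffices to prove both theorems in the following situation. For some $K>1$, let $I=[1/K,K]$ under F1 and $I=[-K,K]$ under F2. There is a predictable $I^N$-valued process $v$, equal to $\underline\si$ on $[-1,T+1]$, such that for $s,t\le T+1$,
\begin{equation}\label{loc}
\|v(t)-v(s)\|_2\lec|t-s|^{1/2},\qquad\|\si(s,y)-v^j(s)\|_2\lec|y-x_j|+\one_{s<-1}.
\end{equation}
For Theorem~\ref{CLT}, S3 holds on $\Omega\times[0,T]$, and S2 holds on $\Omega_0\times[0,T]$ for some event $\Omega_0$ and square-integrable martingales $H_j$. Stable convergence is to be shown in restriction to $\Omega_0$.
\end{Lemma}

We measure time in units of $\De$. Put $\cG_s=\cF_{s\De}$, $v_s=v(s\De)$, $\si_s=\si(s\De,\cdot)$ and $\widetilde W_s=\De^{-1/2}W(s\De)$. For an index $a=(j,l)$, write $v^a=v^j$ and
\[
g_i^a(s,y)=\frac{\sqrt\De}{\tau_n}\Big\{G\big((i-L+l-s)\De,x_j-y\big)-G\big((i-L+l-1-s)\De,x_j-y\big)\Big\}.
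\]
Consider the continuous martingales
\[
X_i^a(s)=\int_{-\infty}^s\big(g_i^a(w)\si_w,\mathrm d\widetilde W_w\big)_\cH,\qquad Z_i^a(s)=\int_{-\infty}^s\big(g_i^a(w),\mathrm d\widetilde W_w\big)_\cH.
\]
Then $X_i=X_i(i)$ is the argument of $f$ in \eqref{Vn}, and $Z_i=Z_i(i)$ is its counterpart for $\si\equiv1$. Let $R(r)$ be the covariance matrix of $Z_i-Z_i(i-r)$ for $r\in[0,\infty]$. Let $D(r)$ be the diagonal matrix with entries $D^{jl}(r)=((r-L+l)_+\wedge1)^{1/2-\al/4}$. In Appendix~\ref{sec:heat} we show that, for some $c_0>0$,
\begin{equation}\label{R}
c_0D(r)^2\le R(r)\le c_0^{-1}D(r)^2,\qquad R(\infty)=\Sigma_n+o(\sqrt\De).
\end{equation}
Note that $D(r)=\mathrm{Id}$ for $r\ge L$.

Let $\gamma(\mathrm dz)=\ee^{-\eta|z|^2}\mathrm dz$, and write $\gamma(f)=\int f\dd\gamma$. Put
\[
\|f\|_*=\gamma(f^2)^{1/2}\ \text{ under F1},\qquad\|f\|_*=\sup_z\,(|f|+|\nabla f|)(z)\,\ee^{-\eta|z|^2}\ \text{ under F2}.
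\]
The number $\eta>0$ is fixed so small that Lemma~\ref{Phi} applies and that the moments $\E\ee^{C\eta\xi^2}$ of the uniformly sub-Gaussian variables $\xi$ occurring below are bounded. The constants $C$ in these exponents do not depend on $\eta$. For an array $(\xi_i)$, we write
\[
\tn{\xi_i}=\sqrt\De\;\E\sup_{t\le T}\Big|\sum_{i=L}^{[t/\De]}\xi_i\Big|.
\]

\subsubsection*{Step 2: The distant past}

\begin{Lemma}\label{freeze}
For every integer $m\ge L$, we have $X_i(i-m)=v_{i-m}Z_i(i-m)+E_i'+E_i''$, where
\[
\|E_i'\|_{3/2}+\|E_i''\|_2\lec\sqrt\De\,m^{-\al/4}.
\]
Moreover, $|Z_i(i-m)|+|E_i'|\le\Xi_i$ for a variable with $\E\ee^{c\,\Xi_i^2}\lec1$, where $c>0$ is a constant.
\end{Lemma}

Define
\[
\Phi_f(z,R,v)=\E f\big(v(z+R^{1/2}\cN)\big),\qquad\mu(v)=\Phi_f(0,R(\infty),v),
\]
and, for integers $k\ge L$,
\[
h_{i,k}(v)=\Phi_f(Z_i(i-k),R(k),v)-\mu(v).
\]
For deterministic $v$, the last expression equals $\E[f(vZ_i)\mid\cG_{i-k}]-\E f(vZ_i)$.

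\begin{Lemma}\label{sew}
For integers $m\ge L$, we have $\tn{h_{i,m}(v_{i-m})}\lec\|f\|_*m^{-\al/4}$. Furthermore,
\begin{equation}\label{riemann}
\E\sup_{t\le T}\Big|\sqrt\De\sum_{i=L}^{[t/\De]}\mu(v_{i-L})-\De^{-1/2}\bar V^n_f(t)\Big|\lec\|f\|_*.
\end{equation}
\end{Lemma}

\subsubsection*{Step 3: The recent past}

Let $\ell(s)=\operatorname{dist}(s,\Z)$, and define the adapted $I^N$-valued process
\[
S_s=\int_0^1v_{s-w\ell(s)}\dd w.
\]
It agrees with $v$ at the integers. With $P_Cf(x)=\E f(x+C^{1/2}\cN)$, set
\[
C_i^{ab}(s)=S_s^aS_s^bR^{ab}(i-s),\qquad u_i^f(s)=P_{C_i(s)}f(X_i(s)).
\]
Thus $u_i^f(s)$ is a Gaussian prediction of $u_i^f(i)=f(X_i)$.

\begin{Lemma}\label{ito}
Fix $m\ge L$. For $f\in C_c^\infty$ and $s\in[i-m,i]$,
\begin{equation}\label{du}
\mathrm du_i^f(s)=\nabla P_{C_i(s)}f(X_i(s))\cdot\mathrm dX_i(s)+\frac12\sum_{a,b}\partial_a\partial_bP_{C_i(s)}f(X_i(s))\,\mathsf A_i^{ab}(s)\dd s.
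\end{equation}
Here $|\mathsf A_i^{ab}(s)|\le D^a(i-s)D^b(i-s)(\theta_i'(s)+\theta_i''(s))$ for nonnegative adapted processes that do not depend on $f$ and satisfy
\[
\|\theta_i'(s)\|_2\lec\sqrt{\De/\ell(s)},\qquad\|\theta_i''(s)\|_1\lec\De.
\]
\end{Lemma}

We denote the integrals over $[i-m,i]$ of the two terms in \eqref{du} by $\mathsf M_i^m$ and $\mathsf B_i^m$. The next two estimates are the core of the argument.

\begin{Proposition}\label{apriori}
In case F1, every bounded Borel function $f$ satisfies
\[
\E\sup_{t\le T}|U^n_f(t)|\lec\|f\|_*+\sqrt\De\,\sup|f|.
\]
\end{Proposition}

\begin{Proposition}\label{rare}
In case F1, for every $\eps>0$ there is $C_\eps$ such that, for all large $n$, all $i$ and all Borel sets $A$,
\[
\P(X_i\in A)\le C_\eps\gamma(A)+\eps\De.
\]
\end{Proposition}

They lead to the following bound, from which Theorem~\ref{rate} follows by letting $\delta\to\infty$ and then $\eps\to0$.

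\begin{Proposition}\label{cont}
For every $\eps>0$ there is $C_\eps$ such that, for all $\delta>0$ and all $f$ as in Assumption F,
\[
\limsup_{n\to\infty}\P\Big(\sup_{t\le T}|U^n_f(t)|>\delta\Big)\le\eps+C_\eps\frac{\|f\|_*}\delta.
\]
\end{Proposition}

\subsection{Overview of the proof of Theorem~\ref{CLT}}

\subsubsection*{Step 4: Smooth test functions}

Let $f\in C_c^\infty$ and fix an integer $m\ge L$. By Lemma~\ref{ito},
\begin{equation}\label{dec}
f(X_i)=\mathsf M_i^m+\mathsf B_i^m+\mu(v_{i-m})+\big\{u_i^f(i-m)-\mu(v_{i-m})\big\}.
\end{equation}
The term in braces differs from $h_{i,m}(v_{i-m})$ by at most $\sup|\nabla f|\,|E_i'+E_i''|$. Lemmas~\ref{freeze} and~\ref{sew} therefore give
\begin{equation}\label{rest}
\tn{u_i^f(i-m)-\mu(v_{i-m})}\lec m^{-\al/4}.
\end{equation}

\begin{Lemma}\label{mart}
There are processes $\cM^{n,m}$ and $\cZ^m$ such that $\cM^{n,m}\limst\cZ^m$ on $[0,T]$ as $n\to\infty$, $\cZ^m\to\cZ_f$ uniformly on $[0,T]$ in probability as $m\to\infty$, and
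\[
\limsup_{n\to\infty}\E\sup_{t\le T}\Big|\sqrt\De\sum_{i=L}^{[t/\De]}\mathsf M_i^m-\cM^{n,m}(t)\Big|\lec m^{-\al/4}.
\]
\end{Lemma}

Conditions S2 and S3 enter only in the next lemma.

\begin{Lemma}\label{bias}
For fixed $m$, the processes
\[
\sqrt\De\sum_{i=L}^{[t/\De]}\mathsf B_i^m\qquad\text{and}\qquad\sqrt\De\sum_{i=L}^{[t/\De]}\mu(v_{i-m})-\De^{-1/2}\bar V^n_f(t)
\]
tend to zero in probability on $\Omega_0$, uniformly in $t\le T$.
\end{Lemma}

Letting $n\to\infty$ and then $m\to\infty$ in \eqref{dec}, and using \eqref{rest}, we obtain \eqref{clt} for $f\in C_c^\infty$.

\subsubsection*{Step 5: General test functions}

Any $f$ as in Assumption F is a $\|\cdot\|_*$-limit of functions $f_k\in C_c^\infty$. By Proposition~\ref{cont}, $U^n_f-U^n_{f_k}=U^n_{f-f_k}$ vanishes uniformly in probability as $n\to\infty$ and then $k\to\infty$. By \eqref{cf}, $c_{f_k}\to c_f$ uniformly on $I^N$, so that $\cZ_{f_k}\to\cZ_f$ uniformly in probability. This proves \eqref{clt}.

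Finally, $\bar V^n_f=V_f$ if $F=\delta_0$ or if each coordinate of $f$ depends on one row. In general, Lemma~\ref{Phi} gives $\bar V^n_f-V_f=O(\De^{\al/2})$ uniformly on $[0,T]$, which is $o(\sqrt\De)$ if $\al>1$. This completes the proof of Theorem~\ref{CLT}.

\appendix

\section{Auxiliary results}

We use two published results.

The first is \cite[Theorem~2-1]{J97}, with reference martingale zero. Let $\cM^n$ be continuous square-integrable $(\cF_t)_{t\ge0}$-martingales starting at zero. Suppose that, for every $t$ and in probability, $\langle\cM^n\rangle_t\to\int_0^tc_s\dd s$ and $\langle\cM^n,H\rangle_t\to0$ for every bounded martingale $H$. Then $\cM^n\limst\int_0^\cdot c_s^{1/2}\dd B(s)$, with $B$ independent of $\cF$.

The second is the maximal correlation theorem \cite{KR}. For jointly Gaussian vectors $\xi$ and $\xi'$, the supremum of the correlations between square-integrable functions of $\xi$ and of $\xi'$ equals the supremum over linear functions. Since $\Sigma$ is positive definite by \eqref{R} and $|\Gamma_r|\lec(1+|r|)^{-1-\al/2}$, it yields
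\begin{equation}\label{cf}
\sup_{v\in I^N}|\Cov(f(v\mathsf Z_0),\tilde f(v\mathsf Z_r))|\lec(1+|r|)^{-1-\al/2}\|f\|_*\|\tilde f\|_*.
\end{equation}

\begin{Lemma}\label{max}
We always have $\tn{\xi_i}\lec\De^{-1/2}\sup_i\|\xi_i\|_1$. If $\xi_i$ is $\cG_i$-measurable and $\E[\xi_i\mid\cG_{i-k}]=0$ for an integer $k\ge1$, then
\[
\tn{\xi_i}\le2\Big(k\De\sum_i\|\xi_i\|_2^2\Big)^{1/2}\lec\sqrt k\,\sup_i\|\xi_i\|_2.
\]
\end{Lemma}

\begin{proof}
The first bound is the triangle inequality. For the second, the sum over each residue class modulo $k$ is a martingale. Apply Doob's inequality to each class and the Cauchy--Schwarz inequality to the sum over classes.
\end{proof}

\begin{Lemma}\label{smooth}
Let $D\ge0$ be diagonal. Let $C$ be a covariance matrix with $C\ge cD^2$ whose diagonal vanishes wherever that of $D$ does. For $f\in C_c^\infty$, with constants depending only on $c$ and the dimension,
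\[
|D(\nabla^2P_Cf)D|\lec(P_Cf^2)^{1/2}.
\]
If $0\le f\le1$, the left-hand side is also $\lec P_Cf\,\log(\ee/P_Cf)$.
\end{Lemma}

\begin{proof}
Coordinates in which $D$ vanishes are parameters, so we may assume that $D$ is invertible. Then $|DC^{-1/2}|\lec1$, and differentiation of the Gaussian density gives
\[
|D\nabla^2P_Cf(x)D|\lec\E\big[|f(x+C^{1/2}\cN)|(1+|\cN|^2)\big].
\]
The first claim follows from the Cauchy--Schwarz inequality. For the second, let $u=P_Cf(x)$, which we may assume to be positive. The event $\{|\cN|^2\le8\log(\ee/u)\}$ contributes at most $9u\log(\ee/u)$. Its complement contributes at most $u\,\E[(1+|\cN|^2)\ee^{|\cN|^2/8}]$.
\end{proof}

\begin{Lemma}\label{Phi}
Let $\frac{c_0}2\mathrm{Id}\le R\le\frac2{c_0}\mathrm{Id}$ and $v\in I^N$. If $\eta$ is small, then for $\nu=0,1,2$,
\[
|\nabla_z^\nu\Phi_f(z,R,v)|+|\nabla_v\nabla_z^\nu\Phi_f(z,R,v)|\lec\ee^{3K^2\eta|z|^2}\|f\|_*,
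\]
and $\nabla_R\Phi_f=\frac12\nabla_z^2\Phi_f$. In case F1, the factor $\|f\|_*$ may be replaced by $\gamma(|f|)$.
\end{Lemma}

\begin{proof}
Let $\varphi_R$ be the $N(0,R)$ density. In case F1,
\[
\Phi_f(z,R,v)=\int f(w)\,\varphi_R(v^{-1}w-z)\prod_j(v^j)^{-L}\dd w.
\]
The relevant derivatives of the kernel are $\lec(1+|z|)\ee^{-c|w-vz|^2}$. Take $2\eta\le c$ and use $|w|^2\le2|w-vz|^2+2K^2|z|^2$. This gives the bound with $\gamma(|f|)\lec\|f\|_*$.

In case F2, write $\Phi_f=\int f(vw)\varphi_R(w-z)\dd w$. Let $\nabla_z$ act on $\varphi_R$ and $\nabla_v$ on $f$. The result is $\lec\|f\|_*\int(1+|w|)\ee^{\eta K^2|w|^2-c|w-z|^2}\dd w$, which has the stated bound. The formula for $\nabla_R$ is the heat equation for $\varphi_R$.
\end{proof}

\section{Heat kernel estimates}\label{sec:heat}

Let $q(t,h)=(G(t,\cdot)*F)(h)$. By the semigroup property,
\begin{equation}\label{gram}
\big(G(t,x_j-\cdot),G(t',x_{j'}-\cdot)\big)_\cH=q(t+t',x_j-x_{j'}),\qquad t,t'>0.
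\end{equation}
Scaling gives $q(t,0)=q_0t^{-\al/2}\ee^{-\lambda t}$. Here $q_0=c_\al(2\kappa)^{-\al/2}\Gamma(\frac{d-\al}2)/\Gamma(\frac d2)$ for the Riesz kernel, and $q_0=(2\pi\kappa)^{-1/2}$ for $F=\delta_0$. For fixed $h\ne0$, we have $q(t,h)=F(h)+O(\sqrt t)$ as $t\to0$. Indeed, $F$ is Lipschitz within distance $|h|/2$ of $h$, and the rest of the convolution is exponentially small.

The map $\phi\mapsto\De^{\al/4-d/2}\phi((\cdot-x_j)/\sqrt\De)$ is an isometry of $\cH$. It sends $\tilde g^n(r-L+l)$ to $g_i^{jl}(i-r)$, where
\[
\tilde g^n(r)=\De^{1/2-\al/4}\tau_n^{-1}\big(\ee^{-\lambda r\De}p_r-\ee^{-\lambda(r-1)\De}p_{r-1}\big).
\]
Put $\bar g(r)=p_r+p_{r-1}$ for $r\le2$ and $\bar g(r)=r^{-1}p_{2r}$ for $r>2$. For $a=(j,l)$ and $\beta\in\{0,1\}$, put
\[
\varsigma_\beta^a(r)=\big\|\,|\cdot-x_j|^\beta\,|g_i^a(i-r)|\,\big\|_\cH.
\]

\begin{Lemma}\label{kernel}
\begin{enumerate}
\item We have
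\begin{equation}\label{tau}
\tau_n^2=\frac{q_0}{1-\al/2}\De^{1-\al/2}(1+O(\De)).
\end{equation}
\item We have $|\tilde g^n|\lec\bar g$, and $\int_0^\infty\||\cdot|^\beta\bar g(r)\|_\cH^2\dd r<\infty$ for $\beta\in[0,1]$. For $r\geq0$,
\begin{gather}
\varsigma_0^a(r)\lec D^a(r)\ell(r)^{-1/2},\qquad\varsigma_1^a(r)\lec D^a(r)\sqrt\De\qquad(r\notin\Z),\label{near}\\
\int_r^\infty\varsigma_\beta^a(w)^2\dd w\lec\De^\beta(1+r)^{\beta-1-\al/2},\qquad\int_0^\infty\varsigma_0^a(w)\varsigma_0^b(w+r)\dd w\lec(1+r)^{-1-\al/4}.\label{far}
\end{gather}
\item The relations \eqref{R} hold, and the covariances of $(Z_i)$ converge to those of $(\mathsf Z_i)$. For fixed $m$, the covariances of $(Z_i-Z_i(i-m))$ converge as well.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\si\equiv1$ and $h=x_j-x_{j'}$. By \eqref{gram}, $\Cov(Y(t,x_j),Y(0,x_{j'}))=\frac12\int_{|t|}^\infty q(s,h)\dd s$. The covariance of two increments at lag $r$ is therefore
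\[
\int_0^\De q(s,h)\dd s\quad(r=0),\qquad\frac12\Big(\int_{r\De}^{(r+1)\De}-\int_{(r-1)\De}^{r\De}\Big)q(s,h)\dd s\quad(r\ge1).
\]
This gives \eqref{tau}. After division by $\tau_n^2$, it equals $\Gamma_r+O(\De)$ if $h=0$, and $\De\tau_n^{-2}F(h)\one_{r=0}+O(\De^{(1+\al)/2})$ otherwise. Hence $R(\infty)=\Sigma_n+o(\sqrt\De)$, and the covariances of $(Z_i)$ have the stated limits.

For every $\lambda'\ge0$, we have $|\partial_r(\ee^{-\lambda'r}p_r)|\lec r^{-1}p_{2r}$, uniformly in $\lambda'$. With \eqref{tau}, this gives $|\tilde g^n|\lec\bar g$. Since $\||\cdot|^\beta p_r\|_\cH$ is a constant times $r^{\beta/2-\al/4}$,
\[
\||\cdot|^\beta\bar g(r)\|_\cH\lec\begin{cases}r^{\beta/2-\al/4}+(r-1)^{\beta/2-\al/4}\one_{r>1},&0<r\le2,\\ r^{\beta/2-1-\al/4},&r>2.\end{cases}
\]
All of (2) follows, because $\varsigma_\beta^{jl}(r)\lec\De^{\beta/2}\||\cdot|^\beta\bar g(r-L+l)\|_\cH$ and $0<\al<2$. The same bound gives $R^{aa}(r)\lec D^a(r)^2$, hence the upper bound in \eqref{R}.

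For the lower bound, consider a column $l$ of $Z_i-Z_i(i-r)$ with $t_l=(r-L+l)\wedge1>0$. The part of its integral over the last $t_l$ time units before $i-L+l$ is independent of the rest of the column and of all earlier columns. This part has covariance matrix
\[
\Big(\tau_n^{-2}\int_0^{t_l\De}q(2s,x_j-x_{j'})\dd s\Big)_{j,j'}\ge c\,t_l^{1-\al/2}\,\mathrm{Id}
\]
for large $n$, since its off-diagonal entries are $O(t_l\De^{\al/2})$. The conditional covariance of column $l$ given the earlier columns obeys the same lower bound. On the coordinates with $t_l>0$, the matrix $D^{-1}RD^{-1}$ thus has a determinant bounded below. As the matrix is bounded, its smallest eigenvalue is bounded below too.

Finally, $(g_i^a(i-w),g_{i+r}^b(i-w))_\cH$ converges for almost every $w$ by \eqref{gram}. Dominated convergence gives the last claim.
\end{proof}

Since $F\ge0$, any random field $\rho$ and deterministic function $g$ satisfy
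\begin{equation}\label{mink}
\E\|g\rho\|_\cH^2\le\big\|\,|g(\cdot)|\,\|\rho(\cdot)\|_2\big\|_\cH^2.
\end{equation}
Let $k\ge1$. For $s\in[i-k,i]$, \eqref{loc} gives $\|\si_s(y)-v^j_{i-k}\|_2\lec|y-x_j|+\sqrt{k\De}$, because $s\De<-1$ forces $k\De>1$. The It\^o isometry, \eqref{far} and \eqref{mink} now yield, for $0\le r\le k$,
\begin{gather}
\|X_i(i-k)\|_2+\|Z_i(i-k)\|_2\lec k^{-1/2-\al/4},\label{tail}\\
\big\|X_i(i-r)-X_i(i-k)-v_{i-k}\big(Z_i(i-r)-Z_i(i-k)\big)\big\|_2\lec\sqrt{k\De}\,(1+r)^{-1/2-\al/4}.\label{frozen}
\end{gather}

\section{Details for the proof of Theorem~\ref{rate}}

\begin{proof}[Proof of Lemma~\ref{local}]
Let $\pi_I$ be the nearest-point map onto $I$. Let $\chi\colon\R\to[0,1]$ be Lipschitz, compactly supported, and equal to one on $[-1,T+1]$. Choose $\delta>0$ such that the balls of radius $\delta$ around the sites are disjoint. Put
\begin{align*}
v^j(t)&=1+\chi(t)\big(\pi_I(\si_j(t))-1\big),\\
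\tilde\si(t,y)&=\si(t,y)+\one_{[-1,T+1]}(t)\sum_j\one_{|y-x_j|<\delta}\big(v^j(t)-\si_j(t)\big).
\end{align*}
Near each site, $\tilde\si$ and $\si$ have the same spatial increments, and $\tilde\si$ is bounded in $L^2$. Hence $(\tilde\si,v)$ satisfies \eqref{loc}, and $\tilde\si$ inherits S3.

Let $\Omega_0$ be the event that $\underline\si(t)\in I^N$ for almost all $t\in[-1,T+1]$. Its probability tends to one as $K\to\infty$. On $\Omega_0$, the two fields agree for almost all $t$. By the locality of stochastic integrals, they produce the same $U^n_f$ and $\cZ_f$ on $\Omega_0\times[0,T]$.

Under S2, split $H_j$ into a locally square-integrable martingale and a process $J$ of finite variation. We can discard $J$, since $\int_0^T|J(t+h)-J(t)|\dd t=O(h)$ almost surely. We then stop the martingale and remove from $\Omega_0$ the event, of arbitrarily small probability, that the stopping occurs before $T+1$.
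\end{proof}

\begin{proof}[Proof of Lemma~\ref{freeze}]
Let $k$ run through $m,2m,4m,\dots$, and let $\xi_k=Z_i(i-k)-Z_i(i-2k)$. Define
\[
E_i'=\sum_k(v_{i-2k}-v_{i-m})\xi_k,\qquad E_i''=\sum_k\big\{X_i(i-k)-X_i(i-2k)-v_{i-2k}\xi_k\big\},
\]
and $\Xi_i=(2K+1)\sum_k|\xi_k|$. The decomposition holds by telescoping. As $\xi_k$ is Gaussian, \eqref{tail} gives $\|\xi_k\|_p\lec\sqrt p\,k^{-1/2-\al/4}$ for $p\ge2$. Hence $\|\Xi_i\|_p\lec\sqrt p$, which implies the exponential bound.

By H\"older's inequality with $\frac23=\frac12+\frac16$, the $k$th term of $E_i'$ has $L^{3/2}$-norm $\lec\sqrt\De\,k^{-\al/4}$. By \eqref{frozen}, the $k$th term of $E_i''$ has the same bound in $L^2$. Summing over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sew}]
Apply Lemma~\ref{Phi} along the segment from $(0,R(\infty))$ to $(Z_i(i-k),R(k))$. By \eqref{tail}, $|R(\infty)-R(k)|\lec k^{-1-\al/2}$, and therefore
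\[
\Big\|\sup_{v\in I^N}\big(|h_{i,k}(v)|+|\nabla h_{i,k}(v)|\big)\Big\|_2\lec\|f\|_*k^{-1/2-\al/4}.
\]
With $k=m,2m,4m,\dots$, we can thus write
\[
h_{i,m}(v_{i-m})=\sum_k\big\{h_{i,k}(v_{i-k})-h_{i,k}(v_{i-2k})\big\}+\sum_k\big\{h_{i,k}(v_{i-2k})-h_{i,2k}(v_{i-2k})\big\}.
\]
The $k$th term of the first sum has $L^1$-norm $\lec\|f\|_*k^{-1/2-\al/4}\sqrt{k\De}$. The $k$th term of the second is centered given $\cG_{i-2k}$ and has $L^2$-norm $\lec\|f\|_*k^{-1/2-\al/4}$. By Lemma~\ref{max}, each contributes $\lec\|f\|_*k^{-\al/4}$ to $\tn{\cdot}$. Summation proves the first claim.

By Lemma~\ref{Phi} and \eqref{R}, uniformly on $I^N$,
\begin{equation}\label{mu}
|\mu|+|\nabla\mu|\lec\|f\|_*,\qquad|\mu-\Phi_f(0,\Sigma_n,\cdot)|=o(\sqrt\De)\|f\|_*.
\end{equation}
Together with the first bound in \eqref{loc}, this gives \eqref{riemann}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ito}]
Off the integers, $S_s=\ell(s)^{-1}\int_{s-\ell(s)}^sv_w\dd w$ is locally absolutely continuous. For almost every $s$,
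\begin{equation}\label{Sdot}
v_s-S_s=\int_0^1(v_s-v_{s-w\ell(s)})\dd w,\qquad
\dot S_s=\frac{(1-\dot\ell(s))(v_s-v_{s-\ell(s)})+\dot\ell(s)(v_s-S_s)}{\ell(s)}.
\end{equation}
Hence $\|v_s-S_s\|_2\lec\sqrt{\De\ell(s)}$ and $\|\dot S_s\|_2\lec\sqrt{\De/\ell(s)}$. In particular, $\dot S$ is almost surely locally integrable. So $S$ has one-sided limits at each integer $k$, and they equal $v_k$ almost surely by $L^2$-continuity. It follows that $S$, and with it $C_i$, is absolutely continuous.

Write $P_Cf(x)=\int\hat f(\xi)\ee^{\mathrm i\xi\cdot x-\xi\cdot C\xi/2}\dd\xi$ with a Schwartz function $\hat f$. It\^o's formula for the exponential and Fubini's theorem give \eqref{du} with $\mathsf A_i=\frac{\mathrm d}{\mathrm ds}(\langle X_i\rangle+C_i)$, also where $C_i$ is singular.

Put $e^a=g_i^a(s)(\si_s-S_s^a)$, and suppress $i$ and $s$. The derivative of $R^{ab}(i-s)$ in $s$ is $-(g^a,g^b)_\cH$. The leading terms therefore cancel, and
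\begin{equation}\label{A}
\mathsf A^{ab}=S^b(e^a,g^b)_\cH+S^a(g^a,e^b)_\cH+(e^a,e^b)_\cH+(\dot S^aS^b+S^a\dot S^b)R^{ab}.
\end{equation}
This vanishes if $D^aD^b=0$. Let $\mathsf e=\sum_{a:D^a>0}\|e^a\|_\cH/D^a$. By \eqref{loc}, \eqref{mink} and \eqref{near},
\[
\|\mathsf e\|_2\lec\sum_{a:D^a>0}\frac{\varsigma_1^a+\varsigma_0^a\sqrt{\De\ell}}{D^a}\lec\sqrt\De.
\]
By \eqref{near} and \eqref{R}, we can take for $\theta'$ and $\theta''$ constant multiples of $\ell^{-1/2}\mathsf e+|\dot S|$ and $\mathsf e^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Put $f_\infty=\sup|f|$ and $[f]=\|f\|_*+\sqrt\De f_\infty$. For fixed $n$, we can approximate $f$ in $L^2(\gamma+\sum_i\mathrm{Law}(X_i))$ by functions in $C_c^\infty$ that are bounded by $f_\infty$. So we may assume that $f\in C_c^\infty$.

Lemma~\ref{freeze} with $m=L$ gives
\begin{equation}\label{start0}
u_i^f(i-L)=\Phi_f\big(Z_i(i-L)+v_{i-L}^{-1}(E_i'+E_i''),R(L),v_{i-L}\big).
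\end{equation}
We use Lemma~\ref{Phi} on $\{|E_i''|\le\Lambda\}$ and Chebyshev's inequality for the complement. For bounded $\phi\ge0$ and $\Lambda\ge1$, this yields
\begin{equation}\label{start}
\E u_i^\phi(i-L)\le C_\Lambda\gamma(\phi)+C\Lambda^{-2}\De\sup\phi.
\end{equation}

Since $S^a\ge1/K$, \eqref{R} shows that Lemma~\ref{smooth} applies to $C_i(s)$ and $D(i-s)$. Let $Q$ be the supremum of $\E u_i^{f^2}(s)$ over $i$ and $s\in[i-L,i]$, which is finite. Take expectations in \eqref{du} for the function $f^2$, and note that $(P_Cf^4)^{1/2}\le f_\infty(P_Cf^2)^{1/2}\le f_\infty^2$. We pair the first of these bounds with $\theta'$ and the second with $\theta''$. As $\ell^{-1/2}$ is locally integrable, \eqref{start} gives
\[
Q\lec[f]^2+\sqrt\De f_\infty Q^{1/2}+\De f_\infty^2.
\]
Hence $Q\lec[f]^2$. The same argument for $f$ itself now shows that
\[
\|f(X_i)\|_2\lec[f],\qquad\|\mathsf B_i^L\|_1\lec\sqrt\De\,Q^{1/2}+\De f_\infty\lec\sqrt\De\,[f].
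\]

Next, let $\rho_i=u_i^f(i-L)-\Phi_f(Z_i(i-L),R(L),v_{i-L})$. By \eqref{start0} and Lemma~\ref{Phi},
\[
|\rho_i|\lec\|f\|_*\ee^{C\eta\Xi_i^2}|E_i'+E_i''|+f_\infty\one_{|E_i''|>1}.
\]
H\"older's inequality gives $\|\rho_i\|_1\lec\sqrt\De\,[f]$. Finally,
\[
f(X_i)-\mu(v_{i-L})=\big\{f(X_i)-\E[f(X_i)\mid\cG_{i-L}]\big\}+\E[\mathsf B_i^L\mid\cG_{i-L}]+\rho_i+h_{i,L}(v_{i-L}).
\]
By Lemmas~\ref{max} and~\ref{sew}, each of the four terms has $\tn{\cdot}\lec[f]$. We conclude with \eqref{riemann}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rare}]
By approximation in $L^1(\gamma+\mathrm{Law}(X_i))$, it suffices to prove $\E\phi(X_i)\le C_\eps\gamma(\phi)+\eps\De$ for $\phi\in C_c^\infty$ with $0\le\phi\le1$. Write $u=u_i^\phi$. By Lemmas~\ref{ito} and~\ref{smooth}, the drift of $u$ on $[i-L,i]$ is at most $u\log(\ee/u)\dd\Theta$, where
\[
\Theta(s)=C\int_{i-L}^s(\theta_i'+\theta_i'')(w)\dd w.
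\]
The variable $\Theta(i)$ is a sum of two nonnegative terms. One has second moment $O(\De)$, and the other has first moment $O(\De)$. For $\Lambda\ge1$, therefore,
\begin{equation}\label{Theta}
\P(\Theta(i)\ge\Lambda)\lec\De/\Lambda,\qquad\E(\Theta(i)\wedge\Lambda)^2\lec\Lambda\De,
\end{equation}
with constants independent of $\Lambda$.

On $[0,\Lambda]$, consider the bounded, nonnegative and absolutely continuous function
\[
\psi(x)=\int_x^\Lambda\ee^{w-x}\log(\Lambda^2/w)\dd w.
\]
It satisfies $\psi(x)+\psi'(x)=\log(x/\Lambda^2)$. Maximization in $u$ shows that $u\log(\ee/u)+yu\le\ee^y$ for all $u\ge0$ and $y\in\R$. Until $\Theta$ reaches $\Lambda$, the drift of $\ee^{\psi(\Theta)}u$ is thus at most
\[
\ee^{\psi(\Theta)}\big\{u\log(\ee/u)+\psi'(\Theta)u\big\}\dd\Theta\le\ee^{\psi(\Theta)+\psi'(\Theta)}\dd\Theta=\Lambda^{-2}\Theta\dd\Theta.
\]
The stochastic integral in $\ee^{\psi(\Theta)}u$ has a bounded integrand and is a martingale. Stop when $\Theta$ reaches $\Lambda$, or at time $i$, and take expectations:
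\[
\E\big[\phi(X_i)\one_{\Theta(i)<\Lambda}\big]\le\ee^{\psi(0)}\E u(i-L)+\tfrac12\Lambda^{-2}\E(\Theta(i)\wedge\Lambda)^2.
\]
By \eqref{Theta}, and by \eqref{start} with a second parameter $\Lambda'$,
\[
\E\phi(X_i)\le\ee^{\psi(0)}\big(C_{\Lambda'}\gamma(\phi)+C(\Lambda')^{-2}\De\big)+C\De/\Lambda.
\]
Choose first $\Lambda$ and then $\Lambda'$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cont}]
In case F1, take $c>\|f\|_*$ and let $A_n=\{|f|>c\De^{-1/2}\}$. Since $\gamma(f^2\one_{A_n})\to0$, we have
\[
\gamma(A_n)=o(\De),\qquad\gamma(|f|\one_{A_n})=o(\sqrt\De).
\]
By Proposition~\ref{rare}, the probability that some $X_i$ lies in $A_n$ tends to zero. By Lemma~\ref{Phi}, $\bar V^n_{f\one_{A_n}}=o(\sqrt\De)$ uniformly on $[0,T]$. Hence $U^n_{f\one_{A_n}}\to0$ uniformly in probability. For the remaining part of $f$, Proposition~\ref{apriori} gives $\E\sup_{t\le T}|U^n_{f\one_{A_n^c}}(t)|\lec c$. Apply Markov's inequality and let $c\downarrow\|f\|_*$.

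In case F2, Lemma~\ref{freeze} and \eqref{frozen} give $X_i=v_{i-L}Z_i+E_i'+E_i'''$ with $\|E_i'''\|_2\lec\sqrt\De$. For large $\Lambda$, the event $\{\max_i|E_i'''|\le\Lambda\}$ has probability at least $1-\eps$. On this event,
\[
|f(X_i)-f(v_{i-L}Z_i)|\le C_\Lambda\|f\|_*\ee^{C\eta(\Xi_i^2+|Z_i|^2)}|E_i'+E_i'''|,
\]
and the right-hand side has expectation $\lec C_\Lambda\|f\|_*\sqrt\De$. Moreover, $f(v_{i-L}Z_i)-\mu(v_{i-L})-h_{i,L}(v_{i-L})$ is centered given $\cG_{i-L}$ and has $L^2$-norm $\lec\|f\|_*$. The claim follows from Lemmas~\ref{max} and~\ref{sew} and Markov's inequality.
\end{proof}

\section{Details for the proof of Theorem~\ref{CLT}}

The increments of $Y$ draw on ever higher spatial frequencies of the noise. They are therefore asymptotically orthogonal to every fixed martingale. This fact replaces the evenness of $f$.

\begin{Lemma}\label{orth}
Let $H$ be a square-integrable $(\cF_t)_{t\ge0}$-martingale, and write $H_s=H(s\De)$. For fixed $m$ and every $a$,
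\[
\sqrt\De\sum_{m\le i\le T/\De}\E\int_{i-m}^i|\mathrm d\langle Z_i^a,H\rangle_s|\to0.
\]
\end{Lemma}

\begin{proof}
The Kunita--Watanabe projection of $H$ onto the stochastic integrals with respect to $W$ has an integrand $\chi\in L^2(\Omega\times[0,T];\cH)$. The quantity in question equals
\[
\De\sum_i\E\int_{i-m}^i\big|\big(g_i^a(s),\chi(s\De)\big)_\cH\big|\dd s.
\]
By the Cauchy--Schwarz inequality and \eqref{far}, this is $\lec\sqrt m\,\|\chi\|_{L^2}$, uniformly in $n$. By density, it suffices to treat $\chi(\omega,t)=\xi(\omega,t)\phi$ with $\xi$ bounded and $\phi\in C_c^\infty$. In this case the claim follows from
\[
|(g_i^a(s),\phi)_\cH|\le\|g_i^a(s)\|_{L^1(\R^d)}\sup|F*\phi|\lec\De^{\al/4}.\qedhere
\]
\end{proof}

For $s\in[i-m,i]$, write $Z_i^m(s)=Z_i(s)-Z_i(i-m)$, and put $Z_i^m=Z_i^m(i)$. By \eqref{tail}, \eqref{frozen} and \eqref{loc},
\begin{equation}\label{approx}
\|X_i(s)-v_{i-m}Z_i^m(s)\|_2+\|S_s-v_{i-m}\|_2\lec m^{-1/2-\al/4}+\sqrt{m\De}.
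\end{equation}

\begin{proof}[Proof of Lemma~\ref{mart}]
Let $\zeta_i=f(v_{i-m}Z_i^m)-\E[f(v_{i-m}Z_i^m)\mid\cG_{i-m}]$. By It\^o's formula, the martingale $\zeta_i(s)=\E[\zeta_i\mid\cG_s]$ is given on $[i-m,i]$ by
\[
\zeta_i(s)=\int_{i-m}^s\nabla P_{\tilde C_i(w)}f\big(v_{i-m}Z_i^m(w)\big)\cdot v_{i-m}\dd Z_i(w),\qquad\tilde C_i^{ab}(w)=v_{i-m}^av_{i-m}^bR^{ab}(i-w).
\]
The map $(x,C)\mapsto\nabla P_Cf(x)$ is bounded and Lipschitz. By \eqref{approx}, \eqref{frozen} and \eqref{far},
\[
\|\mathsf M_i^m-\zeta_i\|_2\lec m^{-1/2-\al/4}+\sqrt{m\De}.
\]
Both variables are centered given $\cG_{i-m}$, so Lemma~\ref{max} gives $\limsup_n\tn{\mathsf M_i^m-\zeta_i}\lec m^{-\al/4}$. Define the continuous $(\cF_t)$-martingale
\[
\cM^{n,m}(t)=\sqrt\De\sum_{m\le i\le T/\De}\zeta_i(t/\De).
\]
As $f$ is bounded, it differs from $\sqrt\De\sum_{i=L}^{[t/\De]}\zeta_i$ by $O(m\sqrt\De)$ on $[0,T]$. This proves the error bound of the lemma.

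Now fix $m$. By Lemma~\ref{orth}, $\langle\cM^{n,m},H\rangle_t\to0$ for every bounded martingale $H$. Furthermore,
\[
\langle\cM^{n,m}\rangle_t=\De\sum_{2m\le i\le t/\De-m}\ \sum_{|r|<m}\langle\zeta_i,\zeta_{i+r}\rangle_\infty+O(\De).
\]
These matrix-valued brackets are uniformly bounded and $\cG_i$-measurable. By Lemma~\ref{max}, we may replace them by their conditional expectations $\E[\zeta_i\zeta_{i+r}^\top\mid\cG_{i-2m}]$. By \eqref{loc}, the latter are within $O(\sqrt\De)$ in $L^1$ of
\[
\Cov\big(f(vZ_i^m),f(vZ_{i+r}^m)\big)\big|_{v=v_{i-2m}}.
\]
By Lemma~\ref{kernel}, $(Z_i^m)$ converges in law to a stationary Gaussian sequence $(\mathsf Z_i^m)$. The covariances in the last display are equicontinuous in $v$, so they converge uniformly on $I^N$. Consequently, in probability,
\[
\langle\cM^{n,m}\rangle_t\to\int_0^tc^m(v(s))\dd s,\qquad c^m(v)=\sum_{r\in\Z}\Cov\big(f(v\mathsf Z_0^m),f(v\mathsf Z_r^m)\big).
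\]
Jacod's theorem gives $\cM^{n,m}\limst\cZ^m=\int_0^\cdot c^m(v(s))^{1/2}\dd B(s)$.

As $m\to\infty$, each term of $c^m(v)$ converges to the corresponding term of $c_f(v)$ by \eqref{tail}. The covariance matrix of $\mathsf Z_0^m$ is at least $c_0\mathrm{Id}$. By \eqref{far} and the maximal correlation theorem, the $r$th term is therefore $\lec(1+|r|)^{-1-\al/4}$, uniformly in $m$ and $v$. Hence $c^m\to c_f$ boundedly, and $\cZ^m\to\cZ_f$.
\end{proof}

\begin{Lemma}\label{time}
Fix $j$, $r\ge0$ and $0\le r'<r''$. Let $\Psi_n$ be functions on $\R^{N\times L}\times I^N$ that are bounded in $C^2$, uniformly in $n$. Put
\[
\xi_i=\Psi_n(X_i(i-r),S_{i-r})\,(v^j_{i-r'}-v^j_{i-r''}).
\]
Then $\tn{\xi_i}\lec\sqrt{r''-r'}$ and $\tn{\one_{\Omega_0}\xi_i}\to0$.
\end{Lemma}

\begin{proof}
The first claim follows from \eqref{loc}. For the second, fix $\eps\in(0,1)$ and an integer $k>\max(r,r''+1,L)$. The terms with $i<k$ are negligible. We make three replacements and measure their cost in $\tn{\one_{\Omega_0}\,\cdot\,}$.

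First, replace the factor $\Psi_n(\cdots)$ by $\bar\Psi_i=\Psi_n(v_{i-k}Z_i^k(i-r),v_{i-k})$. By \eqref{approx} and the Cauchy--Schwarz inequality, the cost is $O(k^{-1/2})+o(1)$.

Second, replace the increment of $v^j$ by the mean of $v^j_{i-r'-w}-v^j_{i-r''-w}$ over $w\in[0,\eps]$. By \eqref{loc}, the cost is $O(\sqrt\eps)$.

Third, replace $v^j$ by $H=H_j$ in this mean. With $h=(r''-r')\De$, the cost is at most a constant times
\[
\eps^{-1}\De^{-1/2}\,\E\Big[\one_{\Omega_0}\int_0^T|(v^j-H)(t+h)-(v^j-H)(t)|\dd t\Big].
\]
This tends to zero by S2. Indeed, the normalized increments are bounded in $L^2(\Omega\times[0,T])$, because $\int_0^T\|H(t+h)-H(t)\|_2^2\dd t\le h\|H(T+1)\|_2^2$.

It remains to treat $\bar\Psi_i\delta_i$, where $\delta_i=H_{i-r'-w}-H_{i-r''-w}$, uniformly in $w\in[0,\eps]$. We have $\sum_i\|\delta_i\|_2^2\lec k$, so Lemma~\ref{max} gives
\[
\tn{\bar\Psi_i\delta_i-\E[\bar\Psi_i\delta_i\mid\cG_{i-k}]}\lec k\sqrt\De.
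\]
As for $\zeta_i$ above, $\bar\Psi_i-\E[\bar\Psi_i\mid\cG_{i-k}]$ is the integral of a uniformly bounded process against $Z_i$ over $[i-k,i]$. Since $\E[\delta_i\mid\cG_{i-k}]=0$, we obtain
\[
\big\|\E[\bar\Psi_i\delta_i\mid\cG_{i-k}]\big\|_1\lec\sum_a\E\int_{i-k}^i|\mathrm d\langle Z_i^a,H\rangle_s|.
\]
These terms are negligible by Lemma~\ref{orth}. Let $n\to\infty$, and then $k\to\infty$ and $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bias}]
Constants may depend on $m$ in this proof. We begin with the second process. By \eqref{mu}, it equals $-\sqrt\De\sum_i\int_0^1\{\mu(v_{i-w})-\mu(v_{i-m})\}\dd w$ up to a uniform error $o(1)$. Since $f\in C_c^\infty$, each derivative of $\mu$ is bounded uniformly in $n$. Expand $\mu$ at $v_{i-m}=S_{i-m}$. The quadratic remainder contributes $O(\sqrt\De)$ in $L^1$. The linear term vanishes by Lemma~\ref{time} and dominated convergence in $w$.

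For the first process, insert \eqref{A} and $e^a=g^a(\si_s-v_s^a)+g^a(v_s^a-S_s^a)$. Then $\mathsf B_i^m$ is the integral over $s=i-r$, $0<r<m$, of
\[
\sum_{a,b}\partial_a\partial_bP_{C_i(s)}f(X_i(s))\Big\{\tfrac12(e^a,e^b)_\cH+S_s^b\big[(g^a,g^b)_\cH(v_s^a-S_s^a)+R^{ab}\dot S_s^a\big]+S_s^bJ_i^{ab}(r)\Big\},
\]
where $J_i^{ab}(r)=(g^a(\si_s-v_s^a),g^b)_\cH$. The prefactor is bounded. The first term in braces has $L^1$-norm $O(\De)$ and is negligible.

Consider the second term. By \eqref{Sdot} and \eqref{near}, the expression in square brackets is a mixture of the increments $v^a_{i-r}-v^a_{i-r-w\ell(r)}$, $w\in(0,1]$, with respect to $\mathrm dw+\delta_1(\mathrm dw)$. The weights are deterministic, independent of $i$, and $O(1/\ell(r))$. For fixed $r$ and $w$, the remaining factor has the form $\Psi_n(X_i(i-r),S_{i-r})$. Lemma~\ref{time} shows that the contribution vanishes on $\Omega_0$ and is dominated by a multiple of $\ell(r)^{-1/2}$. Dominated convergence in $(r,w)$ disposes of this term.

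It remains to show that
\begin{equation}\label{J}
\sqrt\De\sum_i\int_0^m\|J_i^{ab}(r)\|_1\dd r\to0.
\end{equation}
Let $a=(j,l)$ and $b=(j',l')$. Suppose first that $j\ne j'$. By \eqref{loc}, $\|J_i^{ab}(r)\|_1\lec(|\cdot-x_j|\,|g^a|,|g^b|)_\cH$. By Lemma~\ref{kernel}, $|g^a|$ and $|g^b|$ are bounded by a constant times $\De^{\al/4}$ times a sum of at most two kernels $p_t$ with $t\lec\De$, centered at the respective site. We have $|y|p_t(y)\lec\sqrt t\,p_{2t}(y)$, and $(p_t*F)(x_j-x_{j'})$ is bounded. Thus $\|J_i^{ab}(r)\|_1\lec\De^{(1+\al)/2}$, which gives \eqref{J}.

If $j=j'$, the function $g^a\,(F*g^b)$ is radial around $x_j$. So we may replace $\si_s$ in $J_i^{ab}$ by its spherical mean. Put $\varpi(t,\rho)=\rho^{-1}\|\bar\si_j(t,\rho)-v^j(t)\|_1$. By \eqref{loc}, the quotient in S3 is bounded in $L^2$ for $t\in[-1,T]$. Hence $\varpi$ is bounded, and $\int_0^T\varpi(t,\rho)\dd t\to0$ as $\rho\to0$. After the substitution $y=x_j+\sqrt\De\,w$, the left-hand side of \eqref{J} is at most a constant times
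\[
\int_{\R^d}\int_0^m|w|\,\bar g(r-L+l,w)\,\big(F*\bar g(r-L+l')\big)(w)\,\Big\{\De\sum_i\varpi\big((i-r)\De,\sqrt\De|w|\big)\Big\}\dd r\dd w.
\]
The factor before the braces does not depend on $n$ and is integrable by Lemma~\ref{kernel}. The expression in braces is bounded. For each $w\ne0$, its integral over $r$ is at most $m\int_{-m\De}^T\varpi(t,\sqrt\De|w|)\dd t$, which tends to zero. Dominated convergence proves \eqref{J}.
\end{proof}

\section{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\si$ be deterministic and bounded. Then $(X_i)$ is Gaussian, and $|\Cov(X_i,X_{i+r})|\lec(1+|r|)^{-1-\al/4}$ by \eqref{far}. For $f(z)=z^2$, it follows that
\[
\Var V^n_f(1)=2\De^2\sum_{i,i'}\Cov(X_i,X_{i'})^2=O(\De).
\]
Hence $U^n_f(1)$ can be tight only if its mean is bounded. By uniform integrability, \eqref{clt} forces $\E U^n_f(1)\to0$.

By \eqref{tau}, $\tilde g^n(r)$ converges pointwise to $g(r)=c\,(p_r-p_{r-1})$ for a constant $c>0$. By dominated convergence, $\int_0^\infty\|g(r)\|_\cH^2\dd r=1$. The radial function
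\[
\Pi(w)=\int_0^\infty g(r,w)\,(F*g(r))(w)\dd r
\]
has integral one and satisfies $\int(1+|w|)|\Pi(w)|\dd w<\infty$. Suppose that $\si(x)=\si(0)+\phi(x)$ with $|\phi(x)|\lec|x|^\theta$. Expanding the square in the It\^o isometry and using Lemma~\ref{kernel}, we find
\begin{equation}\label{spacebias}
\E V^n_f(1)-V_f(1)=2\si(0)\int\Pi(w)\phi(\sqrt\De\,w)\dd w+o(\De^{\theta/2}).
\end{equation}

\emph{Part (1), in space.} The image of $\Pi(w)|w|^\theta\mathrm dw$ under $w\mapsto\log|w|$ is a nonzero finite real measure. By Fourier uniqueness, there are $\nu>0$ and $\varphi\in\R$ with
\[
c_1=\int\Pi(w)|w|^\theta\cos(\nu\log|w|+\varphi)\dd w\ne0.
\]
For small $\eps>0$, take
\[
\si(x)=1+\eps(|x|\wedge1)^\theta\cos\big(\nu\log(|x|\wedge1)+\varphi\big),\qquad\De_n=\ee^{-4\pi n/\nu},
\]
with $\si(0)=1$. This function is $\theta$-H\"older, and \eqref{spacebias} equals $(2\eps c_1+o(1))\De_n^{\theta/2}$.

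\emph{Part (1), in time.} The periodization $\sum_{k\ge0}\|g(r+k)\|_\cH^2$, $0<r<1$, is integrable and tends to infinity as $r\downarrow0$. It is therefore not constant. So there are an integer $\nu\ge1$ and $\varphi\in\R$ with
\[
c_2=\int_0^\infty\|g(r)\|_\cH^2\cos(\varphi-2\pi\nu r)\dd r>0.
\]
Choose an integer $b>\nu$ with $(b^{\theta/2}-1)^{-1}<c_2$. For small $\eps>0$, take
\[
\si(t)^2=1+\eps\sum_{k\ge0}b^{-k\theta/2}\cos(2\pi\nu b^kt+\varphi),\qquad\De_n=b^{-n}.
\]
This Weierstrass function is $\frac\theta2$-H\"older, and so is its positive square root. We have $V_f(1)=1$ and $\E X_i^2=\int_0^\infty\|\tilde g^n(r)\|_\cH^2\,\si((i-r)\De_n)^2\dd r$. Averaging over $i=1,\dots,b^n$ removes the terms with $k<n$. Hence
\[
\E V^n_f(1)-V_f(1)=\eps\De_n^{\theta/2}\sum_{k\ge0}b^{-k\theta/2}\int_0^\infty\|\tilde g^n(r)\|_\cH^2\cos(\varphi-2\pi\nu b^kr)\dd r.
\]
The term with $k=0$ converges to $c_2$. The others sum to at most $(b^{\theta/2}-1)^{-1}$ in absolute value. This proves (1).

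\emph{Part (2).} Sufficiency follows from Theorem~\ref{CLT}. For necessity, let
\[
\psi(\rho)=\rho^{-1}\big(\si(\rho)+\si(-\rho)-2\si(0)\big).
\]
This is a bounded Lipschitz function of $\log\rho$. By \eqref{spacebias}, the validity of \eqref{clt} for all sequences implies $\int_0^\infty\Pi(w)w\,\psi(\rho w)\dd w\to0$ as $\rho\to0$.

We use the Wiener--Pitt theorem \cite[Theorem~9.7]{Ru}. It states that a bounded uniformly continuous function on $\R$ tends to zero at $+\infty$ if its convolution with some integrable kernel does, provided that the Fourier transform of the kernel has no zeros. We apply it in the variable $-\log\rho$. Then S3 follows once we know that $\int_\R|w|^z\Pi(w)\dd w\ne0$ whenever $\operatorname{Re}z=1$.

A product of two Gaussian densities is a multiple of a third, which gives
\[
\int_\R|w|^zp_r(w)p_{r'}(w)\dd w=a(z)(rr')^{z/2}\Big(\frac{r+r'}2\Big)^{-(z+1)/2}.
\]
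Here $a(z)$ is $\Gamma(\frac{z+1}2)$ times a nonzero factor. Expand $(p_r-p_{r-1})^2$, integrate over $r\le\Lambda+1$, and substitute $u=r-\frac12$ in the cross term. The two square terms add up to $2a(z)\int_0^{\Lambda+1/2}u^{(z-1)/2}\dd u+O(1/\Lambda)$. Letting $\Lambda\to\infty$, we obtain
\[
\int_\R|w|^z\Pi(w)\dd w=2c^2a(z)\int_0^\infty u^{(z-1)/2}\Big\{1-\big(1-(2u)^{-2}\big)_+^{z/2}\Big\}\dd u.
\]
With $x=(2u)^{-2}$, this becomes a nonzero multiple of
\[
\int_0^\infty x^{-(z+5)/4}\big\{1-(1-x)_+^{z/2}\big\}\dd x=\frac{2z}{z+1}\,\frac{\Gamma(\frac{3-z}4)\Gamma(\frac z2)}{\Gamma(\frac{3+z}4)},
\]
where we integrated by parts. The right-hand side has no zeros on $\operatorname{Re}z=1$.

\emph{Part (3).} Here Assumption S holds, $V_f=0$ and $\cZ_f=0$. The $X_i$ are identically distributed centered Gaussian variables. By dominated convergence,
\[
\De^{-1}\E X_i^2\to\int_0^\infty\|w^{(1)}g(r,w)\|_\cH^2\dd r\in(0,\infty).
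\]
So $U^n_f(1)=\De\sum_i|X_i|/\sqrt\De$ is bounded in $L^2$, and its mean has a positive limit. It cannot converge to zero in law.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{multi}]
Assumption F holds in each case, and every $f_j$ depends on one row. The rows of $(\mathsf Z_r)$ are independent, so $c_f$ is diagonal. Apply Theorem~\ref{CLT}, using $f_j(vz)=|v^j|^wf_j(z)$ in (1) and $f_j(vz)=\log v^j+f_j(z)$ for almost every $z$ in (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kappa}]
Take $L=1$ and $f(z)=\sgn(z^{11}z^{21})$. By \eqref{Sigman} and \eqref{tau}, the off-diagonal entry of $\Sigma_n$ is
\[
\varrho_n=A(\kappa\De_n)^{\al/2}(1+O(\De_n)).
\]
By Sheppard's formula, the signs of two jointly standard normal variables with correlation $\varrho$ have covariance $\frac2\pi\arcsin\varrho$. For positive $v$, therefore,
\[
\bar V^n_f(T)=\frac{2T}\pi\arcsin\varrho_n,\qquad c_f(v)=\frac4{\pi^2}\sum_{r\in\Z}\arcsin^2\Gamma_r.
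\]
Since $\varrho_n\to0$, Theorem~\ref{CLT} and the mean value theorem show that $\De_n^{-1/2}\{\sin(\frac\pi{2T}V^n_f(T))-\varrho_n\}$ converges stably to $N(0,T^{-1}\sum_r\arcsin^2\Gamma_r)$. Inserting the expression for $\varrho_n$ and dividing by $A$ gives the claim.
\end{proof}

\end{document}
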